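\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[textwidth=160mm,textheight=232mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Nm}{\operatorname{Nm}}
\title{The Skabelund curves have no proper maximal covers}
\author{Claude}
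\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Skabelund constructed cyclic covers of the Suzuki and Ree curves which
are maximal over $\F_{q^4}$ and $\F_{q^6}$. We show that no other
maximal curve over the same field covers them. More generally, let $X$
be maximal over $\F_{\ell^2}$, $\ell>2$, with an automorphism $\sigma$
of order at least three fixing $\ell+1$ rational points. With one
explicit exception, every separable maximal cover of $X$ is cyclic over
$X/\langle\sigma\rangle$. The proof studies the norm map between the
Frobenius linear series of the two curves. When the covering curve is
Hermitian, it also uses the Galois group of a family of line sections.
\end{abstract}
\maketitle

\section{Introduction}
A curve of genus $g$ over $k=\F_{\ell^2}$ is maximal if it has
$\ell^2+1+2g\ell$ rational points. By an observation of Serre, a curve
covered by a maximal curve is again maximal; see
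\cite[Proposition~6]{Lachaud}. One is therefore led to ask which
maximal curves are \emph{maximal elements}, in the sense that every
separable cover by a maximal curve over $k$ is an isomorphism. The
Hermitian curve $\cH_\ell$ is one, because it has the largest possible
genus \cite{Ihara}, and Giulietti and Korchm\'aros \cite{GK} showed that
it does not cover all maximal curves. The question is raised in the
introduction of \cite{Skabelund}, where Skabelund constructed analogues
of the Giulietti--Korchm\'aros (GK) curve over the Suzuki and Ree
curves. We prove that all of his curves are maximal elements.

Let $C/\F_q$ be one of the following Deligne--Lusztig curves. In the
first row $q_0>2$ is a prime power, in the second $q_0=2^s$, and in the
third $q_0=3^s$, with $s\ge1$.
\begin{equation}\label{eq:table}
\begin{array}{l|c|l|c|c}
 C&q&\text{equations}&\ell&m\\\hline
 \text{Hermitian}&q_0^2&y^{q_0}+y=x^{q_0+1}&q_0^3&q-q_0+1\\
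 \text{Suzuki}&2q_0^2&y^q-y=x^{q_0}(x^q-x)&q^2&q-2q_0+1\\
 \text{Ree}&3q_0^2&y^q-y=x^{q_0}(x^q-x),&q^3&q-3q_0+1\\
 &&z^q-z=x^{2q_0}(x^q-x)&&
\end{array}
\end{equation}
In each case $\#C(\F_q)=\ell+1$ and $m\mid\ell+1$. The cover
$\widetilde C\to C$ given by
\begin{equation}\label{eq:skabelund}
 t^m=x^q-x
\end{equation}
is totally ramified at the points of $C(\F_q)$, and $\widetilde C$ is
maximal over $\F_{\ell^2}$; see \cite{GK,GGS} and
\cite[Theorems~3.1 and~4.1]{Skabelund}. The first row gives the GK
curve and the other two give the Skabelund curves.

\begin{theorem}\label{thm:main}
Let $\widetilde C$ be one of the curves \eqref{eq:skabelund}, and let
$Y$ be a maximal curve over $\F_{\ell^2}$. Every separable cover
$Y\to\widetilde C$ is an isomorphism. If $Y$ covers $\widetilde C$,
separably or not, then $Y$ is $\F_{\ell^2}$-isomorphic to
$\widetilde C$.
\end{theorem}

Earlier results on the Skabelund curves exclude particular covers.
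Giulietti, Montanucci, Quoos and Zini \cite{GMQZ} proved that these
curves are not Galois quotients of $\cH_\ell$. Skabelund showed that a
certain ray class field of $C$ is a maximal cover of $\widetilde C$,
and Tafazolian \cite{Tafazolian} proved that this cover is trivial.
Ma and Wang \cite{MW1} found new maximal elements among the cyclic
covers of the projective line. In \cite[Theorems~A and~B]{MW2} they
proved that a separable cover of degree at most $\ell/3$ from
$\cH_\ell$ to a curve of genus at least two is Galois, and that, for
$\ell\ge125$, every maximal curve of genus greater than
$\frac12(\ell^{5/3}-2\ell+\ell^{2/3})$ is a Galois quotient of
$\cH_\ell$. The first result and \cite{GMQZ} exclude $Y=\cH_\ell$. The
second gives the GK case of Theorem~\ref{thm:main} for $q_0\ge5$. The
Skabelund curves, however, have genera close to $\frac12\ell^{3/2}$ and
$\frac12\ell^{4/3}$, in a range where maximal curves have not been
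classified. Theorem~\ref{thm:main} assumes nothing about the genus of
$Y$, or about the Galois group or ramification of the cover.

We deduce it from a result which applies to any maximal curve with a
suitable automorphism.

\begin{theorem}\label{thm:covers}
Let $\ell>2$, and let $X$ be a maximal curve over $k=\F_{\ell^2}$ with a
$k$-automorphism $\sigma$ of order $m\ge3$ which fixes $\ell+1$ rational
points. Put $C=X/\langle\sigma\rangle$. If $Y$ is maximal over $k$ and
$f:Y\to X$ is a separable cover of degree $n$, then one of the following
holds.
\begin{enumerate}
\item The cover $Y\to C$ is cyclic, totally ramified at $\ell+1$ points
and unramified elsewhere. Its degree $mn$ divides $\ell+1$, and
$(\ell+1)/(mn)$ is a non-gap of $C$ at each branch point.
\item One has $m=n=3$, the curve $Y$ is Hermitian, and $f$ is
unramified. In particular $g(X)=(\ell^2-\ell+4)/6$.
\end{enumerate}
\end{theorem}

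Apart from the exception (2), it follows that exactly one maximal
element lies above $X$, and that the maximal covers of $X$ can be listed
explicitly; see Corollary~\ref{cor:tower}. The exception does occur, and
the theorem is false for $m=2$; see Remark~\ref{rem:sharp}.

The argument runs as follows. Embed $Y$ in $\PP^r$ by its Frobenius
linear series. The hyperplane sections whose images on $X$ are pulled
back from $C$ form a hypersurface $M$ in the dual space. We show that
$M$ is a union of hyperplanes. For $r\ge3$ this is done in
Section~\ref{sec:norm}, by finding too many linear subspaces through a
general point of $M$. For $r=2$ the curve $Y$ is Hermitian, and in
Section~\ref{sec:plane} we compute the Galois group of the line section
given by a generic point of $M$.

A hyperplane contained in $M$ is a point $v\in\PP^r$. In
Section~\ref{sec:homologies} we prove that $v$ is the centre of a
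homology of $Y$ which lifts $\sigma$, and that two different centres can
occur only in case (2). Theorem~\ref{thm:main} then follows from a bound
for the first non-gap of $C$. This last step is the one used in
\cite{Tafazolian} for the ray class field.

All curves are assumed smooth, projective and geometrically irreducible,
except for components of $M$ and families of lines. A cover is a
nonconstant $k$-morphism. We put
\[
 k=\F_{\ell^2},\qquad d=\ell+1\ge4,
\]
and write $p$ for the characteristic, $K$ for an algebraic closure of
$k$, and $\Phi$ for the $\ell^2$-Frobenius. Points, divisors and
Riemann--Roch spaces $L(D)$ are taken over $K$, and rational means
$k$-rational.

\section{Preliminaries}\label{sec:prelim}
For standard facts on function fields and maximal curves we refer to
\cite{Stichtenoth,HKT}.

\subsection{The Frobenius linear series}
Let $Y/k$ be maximal of positive genus, and let $P_0\in Y(k)$. Then
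\begin{equation}\label{eq:fundamental}
 \ell P+\Phi(P)\sim dP_0
\end{equation}
for every point $P$; see \cite[Corollary~1.2]{FGT}. Thus the line bundle
$\cL=\mathcal O_Y(dP_0)$ does not depend on $P_0$. By a theorem of
Korchm\'aros and Torres \cite[Theorem~2.5]{KT}, it is very ample. In
particular $\ell$ and $d$ are non-gaps at every rational point.

We use $\cL$ to regard $Y$ as a smooth nondegenerate curve of degree $d$
in $\PP^r$, where $r\ge2$, and we identify a hyperplane with the divisor
it cuts on $Y$. Write
\[
 O_P=\ell P+\Phi(P).
\]
If $r=2$, then $g(Y)=\ell(\ell-1)/2$, and $Y$ is the Hermitian curve by
\cite{RS}. The next lemma belongs to the theory developed in
\cite[\S3]{KT}; we give a short proof of the form needed here.

\begin{lemma}\label{lem:dual}
For every basis $s_0,\ldots,s_r$ of $H^0(Y,\cL)$ there are
$z_0,\ldots,z_r\in H^0(Y,\cL)$ such that, for each point $P$, the
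section $\sum_i z_i(P)^\ell s_i$ has divisor $O_P$. In particular
$P\mapsto O_P$ is a morphism to the dual space, and
\begin{equation}\label{eq:hermitian-identity}
 \sum_{i=0}^r z_i^\ell s_i=0.
\end{equation}
\end{lemma}
\begin{proof}
On $Y\times Y$ consider $\ell\Delta+\Gamma$, where $\Delta$ is the
diagonal and $\Gamma$ is the graph of $\Phi$. This divisor restricts to
$O_P$ on $\{P\}\times Y$, and to
$\ell R+\ell^2\Phi^{-1}(R)=\ell O_{\Phi^{-1}(R)}$ on $Y\times\{R\}$. By
the seesaw principle it is the divisor of a section
$\sum w_i\otimes s_i$ of $\cL^\ell\boxtimes\cL$. For each $R$, the
section $\sum s_i(R)w_i$ is therefore the $\ell$-th power of a section
of $\cL$. These powers form a vector space, and the vectors
$(s_0(R),\ldots,s_r(R))$ span $K^{r+1}$. Hence $w_i=z_i^\ell$ for all
$i$. Equation \eqref{eq:hermitian-identity} says that $P\in O_P$.
\end{proof}

\subsection{Automorphisms with \texorpdfstring{$\ell+1$}{l+1} fixed points}
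Let $X,\sigma,m,C$ be as in Theorem~\ref{thm:covers}. Let $\pi:X\to C$
be the quotient map, let $S$ be a set of $d$ rational fixed points, also
regarded as a reduced divisor, and fix $Q_0\in S$. Since $d>2$, the
genus of $X$ is positive.

\begin{lemma}\label{lem:eigenspaces}
The order $m$ divides $d$, and $\langle\sigma\rangle$ acts freely
outside $S$. There are $t\in k(X)$ and a primitive $m$-th root of unity
$\omega$ such that
\begin{equation}\label{eq:decomposition}
 (t)=S-dQ_0,\qquad t\circ\sigma=\omega t,\qquad
 L(dQ_0)=\pi^*L\bigl(\tfrac dm\pi(Q_0)\bigr)\oplus Kt.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that some power $\sigma'$ of $\sigma$ has order $p$. Since
$L(dQ_0)$ embeds $X$, it contains a function $w$ with
$w\circ\sigma'\ne w$. The automorphism $\sigma'$ acts trivially on the
tangent space at each fixed point. Hence $w\circ\sigma'-w$ has pole
order at most $\ell$ at $Q_0$, and a zero of order at least two at each
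of the other $\ell$ points of $S$. This is impossible, so $p\nmid m$.

Thus $\sigma$ multiplies a suitable uniformizer at $Q_0$ by a primitive
$m$-th root of unity $\omega$, and $L(dQ_0)$ has a basis of
eigenfunctions with distinct pole orders. The one of pole order $j$ has
eigenvalue $\omega^{-j}$. An eigenfunction which is not invariant
vanishes on $S\setminus\{Q_0\}$, so its pole order is $\ell$ or $d$.

Let $t$ be the basis element of pole order $\ell$. It is not invariant,
and hence $(t)=S-dQ_0$. After scaling, $t\in k(X)$. If the basis element
$w$ of pole order $d$ were not invariant, then $w/t$ would have degree
one, contrary to $g(X)>0$. Therefore $m\mid d$, and
\eqref{eq:decomposition} follows. Finally, a point fixed by a nontrivial
power of $\sigma$ is a zero or a pole of $t$.
\end{proof}

The Riemann--Hurwitz formula now gives
\begin{equation}\label{eq:genus-X}
 2g(X)-2=m\bigl(2g(C)-2\bigr)+(m-1)d\ge(m-1)(d-2)-2\ge2(d-3).
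\end{equation}

\subsection{Line sections of the Hermitian curve}
In any projective coordinates, the Hermitian curve $\cH=\cH_\ell$ has an
equation $h(P,P)=0$, where
\[
 h(a,b)=\sum_{i,j}c_{ij}a_i^\ell b_j,\qquad \det(c_{ij})\ne0.
\]
The following fact is classical; compare \cite{Abhyankar}.

\begin{lemma}\label{lem:subline}
Over any algebraically closed extension of $K$, a line which is not
tangent to $\cH$ has a projective coordinate in which its intersection
with $\cH$ is $\PP^1(\F_\ell)$.
\end{lemma}
\begin{proof}
In a coordinate $u$ on the line, the intersection is given by an
equation
\begin{equation}\label{eq:four-terms}
 c_3u^{d}+c_2u^\ell+c_1u+c_0=0.
\end{equation}
Place three of the $d$ intersection points at $0,1,\infty$. Then
$c_0=c_3=0$ and $c_1=-c_2\ne0$.
\end{proof}

\section{The norm hypersurface}\label{sec:norm}
In Sections~\ref{sec:norm}--\ref{sec:homologies}, let $f:Y\to X$ be as
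in Theorem~\ref{thm:covers}, with $Y\subset\PP^r$ as above, and put
$\rho=\pi\circ f$.

Choose $P_0\in Y(k)$. By \eqref{eq:fundamental} there is a function
$\eta$ on $X$ with divisor $df(P_0)-dQ_0$. For nonzero $w\in L(dP_0)$ we
have
\[
 f_*\bigl((w)+dP_0\bigr)=\bigl(\eta\Nm_{Y/X}(w)\bigr)+dQ_0.
\]
The norm is a determinant of size $n$. Hence \eqref{eq:decomposition}
gives
\begin{equation}\label{eq:norm}
 \eta\Nm_{Y/X}(w)=\pi^*\varphi_w+\tau(w)\,t,\qquad
 \varphi_w\in L\bigl(\tfrac dm\pi(Q_0)\bigr),
\end{equation}
where $\tau$ is a homogeneous polynomial of degree $n$ on $L(dP_0)$. Let
$M$ be the zero set of $\tau$ in the space of hyperplanes of $\PP^r$. If
$E\in M$, then $f_*E$ is the pullback of a divisor on $C$; in particular
it is $\sigma$-invariant.

We call two points $P,P'\in Y$ \emph{linked} if $\rho(P)=\rho(P')$ and
$f(P)\ne f(P')$. For $v\in\PP^r$, we write $v^\perp$ for the set of
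hyperplanes through $v$.

\begin{lemma}\label{lem:M}
The set $M$ is a hypersurface of degree at most $n$, and has the
following properties.
\begin{enumerate}
\item If $O_P\in M$, then $f(P)\in S$.
\item A hyperplane containing two linked points belongs to $M$.
\item Let $\Lambda$ be a line through $P\in Y$ such that every
hyperplane containing $\Lambda$ belongs to $M$. Then $\Lambda$ contains
a point of $Y$ above each $\sigma^jf(P)$.
\end{enumerate}
In particular, a line joining two linked points contains at least $m$
points of $Y$.
\end{lemma}
\begin{proof}
The divisor $f_*O_P$ is supported on at most two points, whereas the
orbits of $\sigma$ outside $S$ have length $m\ge3$. This proves (1), and
shows that $\tau\ne0$.

Suppose that the hyperplane given by $w$ contains linked points $P,P'$.
Then $f(P)\notin S$ and $f(P')=\sigma^jf(P)$ with $\omega^j\ne1$. The
function \eqref{eq:norm} vanishes at both points. Subtracting its values
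gives $(\omega^j-1)\tau(w)t(f(P))=0$, so $\tau(w)=0$.

For (3), choose a hyperplane $E$ which contains $\Lambda$ and no point
of the finite set $\rho^{-1}(\rho(P))\setminus\Lambda$. The assertion
follows from the invariance of $f_*E$.
\end{proof}

Thus a general fibre of $\rho$, divided into its $m$ fibres under $f$,
has the incidence property of the dual of a multinet \cite{FY}. We shall
use no classification of such configurations, only the fact that they
move in a family.

\begin{proposition}\label{prop:space}
If $r\ge3$, every irreducible component of $M$ has the form $v^\perp$.
\end{proposition}
\begin{proof}
Suppose that a component $M_0$ is not of this form. It is then contained
in no $v^\perp$. A general $E\in M_0$ therefore avoids $f^{-1}(S)$, so
each point of $E\cap Y$ is linked to another point of $E\cap Y$.

The closure in the Grassmannian of the set of lines joining linked
points has dimension at most one. Let $\cB$ be one of its irreducible
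components. The pairs $(\Lambda,E)$ with $\Lambda\in\cB$ and
$\Lambda\subset E$ form an irreducible variety of dimension
$\dim\cB+r-2$, which maps into $M$ by Lemma~\ref{lem:M}(2). Call $\cB$
\emph{dominant} if the image is $M_0$. In that case $\dim\cB=1$, and the
lines of $\cB$ pass through infinitely many points of $Y$. For general
$E\in M_0$, the set $E\cap Y$ is covered by lines which lie in $E$ and
belong to dominant families.

One line does not suffice. Indeed, since $r\ge3$, projection from a line
$\Lambda$ is nonconstant on $Y$, so a general hyperplane containing
$\Lambda$ meets $Y$ outside $\Lambda$. The pairs $(\Lambda,E)$ as above
with $E\cap Y\subset\Lambda$ thus form a set of dimension less than
$r-1$. Consequently there are dominant families $\cB,\cB'$, possibly
equal, such that a general $E\in M_0$ contains distinct lines
$\Lambda\in\cB$ and $\Lambda'\in\cB'$.

The triples $(\Lambda,\Lambda',E)$ of this kind form a set of dimension
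at least $r-1$. Two skew lines lie in a family of hyperplanes of
dimension $r-4$, empty for $r=3$, and so skew pairs contribute dimension
at most $r-2$. Two distinct intersecting lines lie in a family of
dimension $r-3$. The intersecting pairs must therefore have dimension
two. In other words,
\begin{equation}\label{eq:meeting}
 \text{every line of $\cB$ meets every line of $\cB'$.}
\end{equation}

If any two lines of $\cB$ met, they would all lie in a plane or all pass
through a point $v$. The first is impossible because $Y$ is
nondegenerate, and the second would give $M_0\subset v^\perp$. Hence
three general lines of $\cB$ are pairwise skew. By \eqref{eq:meeting},
the lines of $\cB'$ lie in the $3$-space spanned by two of them. So does
$Y$, and thus $r=3$. The common transversals of three skew lines form
one ruling of a smooth quadric. It follows that $\cB'$ is this ruling,
that $\cB$ is the other one, that $Y$ lies on the quadric, and that
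$M_0$ is the set of its tangent planes.

By Lemma~\ref{lem:M}, the lines of each ruling cut divisors of degree at
least $m\ge3$ on $Y$. The curve $\{O_P:P\in Y\}$ meets the hypersurface
$M_0$. Hence, for some $P$,
\[
 \ell P+\Phi(P)=D+D',
\]
where $D$ and $D'$ are cut by lines of opposite rulings. Both divisors
contain $P$ with multiplicity at least two. Both lines are therefore
tangent to the smooth curve $Y$ at $P$, which is absurd.
\end{proof}

\section{The plane case}\label{sec:plane}
We now prove the conclusion of Proposition~\ref{prop:space} for $r=2$.
Here $Y=\cH$ and $2g(Y)-2=d(d-3)$, so \eqref{eq:genus-X} gives
$n\le d/2<\ell$. The tangent line at $P$ is $O_P$.

Suppose that $M$ has an irreducible component $M_0$ of degree
$\nu\ge2$. Then
\begin{equation}\label{eq:nu}
 2\le\nu\le n<\ell.
\end{equation}
Let $B$ be the normalization of $M_0$, put $F=K(B)$, and fix an
algebraic closure $\overline F$. The generic point of $M_0$ is a line
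$\Lambda$ defined over $F$. Put
\[
 \Omega=\Lambda\cap\cH(\overline F).
\]
By Lemma~\ref{lem:M}(1), only finitely many tangent lines belong to $M$.
Thus $\Omega$ consists of $d$ distinct points. None is defined over $K$,
since $M_0$ is not a line. Their coordinates generate a Galois extension
$F'/F$, whose group $\cG$ acts faithfully on $\Omega$.

We call the nonempty fibres of $f$ on $\Omega$ \emph{blocks}. By
\eqref{eq:norm}, the divisor $\sum_{P\in\Omega}f(P)$ is
$\sigma$-invariant. Hence $\sigma$ permutes the blocks in cycles of
length $m$, preserves their sizes, and commutes with the action of $\cG$
on them.

\subsection{Specialization to a tangent line}
For $\mathfrak p\in B$, let $\Lambda_{\mathfrak p}\in M_0$ be the
corresponding line, and let $\val$ be an extension to $\overline F$ of
the normalized valuation of $F$ at $\mathfrak p$.

\begin{lemma}\label{lem:local}
Suppose that $\Lambda_{\mathfrak p}$ is tangent to $\cH$ at $R$. Then
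$R$ is rational. Choose affine coordinates in which $\cH$ is
$w^\ell+w=u^d$ and $R=(0,0)$, and write $\Lambda$ as $w=\beta u+\gamma$.
Then $e=\val\gamma$ satisfies
\[
 1\le e\le\nu,\qquad e\le\val\beta.
\]
If $\lambda^d=\gamma$, the elements $u(P)/\lambda$, $P\in\Omega$, are
units whose residues are the $d$-th roots of unity.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:M}(1), $f(R)\in S$, and so $f(\Phi(R))=f(R)$. Each
$P\in\Omega$ specializes to $R$ or to $\Phi(R)$. Let $\delta(P)$ be the
valuation of the value at $P$ of a uniformizer at that point. Since $f$
is defined over $k$, it has the same ramification index $e_f$ at $R$ and
$\Phi(R)$. A uniformizer of $X$ at $f(R)$ thus has valuation
$e_f\delta(P)$ at $f(P)$. It has the same valuation at $\sigma f(P)$,
because $\sigma$ fixes $f(R)$. Consequently
\begin{equation}\label{eq:delta}
 \text{each value of $\delta$ is taken by a multiple of $m$ points of
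 $\Omega$.}
\end{equation}

Take any affine coordinates $(u,w)$ in which $R$ is the origin, its
tangent is $w=0$, and $\Phi(R)$ is finite. Write $\Lambda$ as
$w=\beta u+\gamma$, so that $\val\beta,\val\gamma>0$. The number
$e=\val\gamma$ is the intersection multiplicity of the branch
$\mathfrak p$ of $M_0$ with the line $R^\perp$. Hence $e\le\nu<\ell$.

Suppose that $\Phi(R)\ne R$. The values $u(P)$ are the roots of an
equation \eqref{eq:four-terms} with integral coefficients, whose
reduction is a nonzero multiple of $u^\ell(u-u(\Phi(R)))$. The constant
term is the value of the equation of $\cH$ at $(0,\gamma)$. Since the
line $u=0$ is transversal to $\cH$ at $R$, we have $\val c_0=e$.

The Newton polygon has no vertex with abscissa strictly between $1$ and
$\ell$. Therefore $\delta$ is constant on at least $\ell-1$ of the
$\ell$ points specializing to $R$. At most two points of $\Omega$
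remain, so \eqref{eq:delta} and $m\ge3$ show that $\delta$ is constant
on $\Omega$. By Hensel's lemma, the point specializing to $\Phi(R)$ is
defined over the completion of $F$. Thus $\delta\ge1$, and the product
of the roots gives $e=\ell\delta\ge\ell$, a contradiction.

Hence $R$ is rational. As the projective automorphisms of $\cH$ are
transitive on its rational points, we may use the coordinates in the
statement. The equation for $u(P)$ becomes
\begin{equation}\label{eq:local}
 u^d-\beta^\ell u^\ell-\beta u-(\gamma+\gamma^\ell)=0.
\end{equation}
If $\val\beta<e$, its Newton polygon gives one root of valuation
$e-\val\beta\ge1$ and $\ell$ roots of valuation $(\val\beta)/\ell<1$,
contrary to \eqref{eq:delta}. Thus $\val\beta\ge e$. Substitute
$u=\lambda u'$ in \eqref{eq:local} and divide by $\gamma$. The resulting
equation has integral coefficients and reduces to $(u')^d=1$.
\end{proof}

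\subsection{The Galois group}
\begin{lemma}\label{lem:cyclic}
There is a projective coordinate $\xi$ on $\Lambda$, defined over $F'$,
in which $\Omega$ is the group $\mu_d$ of $d$-th roots of unity and
$\cG$ acts on $\Omega$ as the group of multiplications by $\mu_d$.
\end{lemma}
\begin{proof}
The dual curve of $\cH$ has degree $d$. In the coordinates of
Lemma~\ref{lem:local} its equation is $\gamma+\gamma^\ell+\beta^d=0$.
Thus the integer $e=e_{\mathfrak p}$ of that lemma is both the
multiplicity of the branch $\mathfrak p$ and its intersection
multiplicity with the dual curve. Summing over all $\mathfrak p$ for
which $\Lambda_{\mathfrak p}$ is tangent, B\'ezout's theorem and the
genus formula for $M_0$ give
\[
 \sum e_{\mathfrak p}=\nu d,\qquad
 \sum e_{\mathfrak p}(e_{\mathfrak p}-1)\le(\nu-1)(\nu-2)<\nu d.
\]
Hence $e_{\mathfrak p}=1$ for some $\mathfrak p$. At this place
$\lambda$ generates a cyclic extension of degree $d$ of the completion
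of $F$. By Lemma~\ref{lem:local} and Hensel's lemma, this extension
contains all $u(P)$, and its group permutes them transitively. Thus
$\cG$ contains a cyclic subgroup $T$ of order $d$ acting regularly on
$\Omega$.

By Lemma~\ref{lem:subline}, the cross-ratios of points of $\Omega$ lie
in $\F_\ell$, and so are preserved by $\cG$. Therefore $\cG$ acts on
$\Omega\cong\PP^1(\F_\ell)$ through $\PGL_2(\F_\ell)$. Since $p\nmid d$,
we can diagonalize $T$. This gives a coordinate $\xi$ in which
$\Omega=\mu_d$ and $T$ acts by multiplications. It is defined over $F'$,
being determined by its values at three points of $\Omega$.

It remains to show that the stabilizer $\cG_P$ of the point $P$ with
$\xi(P)=1$ is trivial. Let $g\in\cG_P$ have order $o>1$. Then $g$ has
one or two fixed points on $\Omega$, and its other cycles have length
$o$. It stabilizes the $m$ blocks in the $\sigma$-cycle of the block of
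$P$. As $m\ge3$, one of them contains no fixed point, so $o$ divides
their common size. Hence $o$ divides the number of fixed points in the
block of $P$. Thus $o=2$ and $g$ has two fixed points.

It follows that $\cG_P$, which is a subgroup of the affine group of
$\F_\ell$, contains no nontrivial translation and has exponent two. It
therefore has order two, and $T$ is normal in $\cG$. So $g$ preserves
the pair $\xi=0,\infty$ and acts by $\xi\mapsto\xi^{-1}$. The blocks are
permuted by $T$, and hence are the cosets of a subgroup of $\mu_d$.
Inversion stabilizes at most two such cosets, whereas $g$ stabilizes at
least $m\ge3$. This contradiction shows that $\cG=T$.
\end{proof}

\subsection{Completion for \texorpdfstring{$r=2$}{r=2}}
\begin{proposition}\label{prop:plane}
If $r=2$, every irreducible component of $M$ has the form $v^\perp$.
\end{proposition}
\begin{proof}
Suppose not, and keep the notation above. Let $a,b\in\Lambda$ be the
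pole and the zero of $\xi$. By Lemma~\ref{lem:cyclic}, each Galois
conjugate of $\xi$ is a constant multiple of $\xi$. Thus $a$ and $b$ are
defined over $F$, and give morphisms $a,b:B\to\PP^2$. They are
nonconstant, because $M_0$ is not a line. The equation of $\cH$
restricts on $\Lambda$ to a multiple of $\xi^d-1$. The vanishing of the
two middle coefficients in \eqref{eq:four-terms} means that
\begin{equation}\label{eq:orthogonal}
 h(a,b)=h(b,a)=0.
\end{equation}

We claim that $a(\mathfrak p)\ne b(\mathfrak p)$ for every
$\mathfrak p\in B$. Suppose that $\xi'$ is a coordinate on $\Lambda$ in
which the points of $\Omega$ have distinct reductions at $\mathfrak p$.
The same is true of $\xi$, so $\xi'=A(\xi)$ for a matrix $A$ which is
invertible over the valuation ring. If $\Lambda_{\mathfrak p}$ is not
tangent to $\cH$, we may take for $\xi'$ a coordinate which reduces to a
coordinate on $\Lambda_{\mathfrak p}$. The claim follows in this case.

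If $\Lambda_{\mathfrak p}$ is tangent, take $\xi'=u/\lambda$ as in
Lemma~\ref{lem:local}. Since $0<\val\lambda=e/d<1$, some element of the
inertia group at $\mathfrak p$ multiplies $\lambda$ by a root of unity
$\zeta\ne1$. On $\Omega$ it multiplies the residue of $\xi'$ by $\zeta$,
and it multiplies $\xi$ by a constant, by Lemma~\ref{lem:cyclic}. The
reduction of $A$ conjugates one multiplication to the other, since it
does so on $d\ge3$ points. It therefore preserves $\{0,\infty\}$. After
interchanging $a$ and $b$ if necessary, we obtain
\[
 \val u(b)>e/d>0,\qquad \val u(a)<e/d<1,
\]
where $u(a)=\infty$ is allowed. As $a$ is defined over $F$, the second
inequality gives $\val u(a)\le0$. Hence
$b(\mathfrak p)=R\ne a(\mathfrak p)$, and the claim is proved.

The map from $B$ to the dual plane is thus given by the nowhere
vanishing vector product of $a$ and $b$. Therefore
\begin{equation}\label{eq:degrees}
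 \deg a^*\mathcal O(1)+\deg b^*\mathcal O(1)=\nu<\ell.
\end{equation}
Fix $\mathfrak p\in B$, and represent $a$ and $b$ near $\mathfrak p$ by
nowhere vanishing regular vectors. By \eqref{eq:orthogonal},
\[
 h\bigl(a(\mathfrak p),b\bigr)=h\bigl(a(\mathfrak p)-a,b\bigr),
\]
and the right side vanishes to order at least $\ell$ at $\mathfrak p$.
The left side is a global section of $b^*\mathcal O(1)$, so it is zero
by \eqref{eq:degrees}. Thus $b(B)$ lies on the line
$h(a(\mathfrak p),\cdot)=0$ for every $\mathfrak p$. Different values of
$a$ give different lines. Hence $b$ is constant, a contradiction.
\end{proof}

\section{Homologies of the covering curve}\label{sec:homologies}
We return to arbitrary $r\ge2$. By Propositions~\ref{prop:space}
and~\ref{prop:plane}, $M$ is a finite union of sets $v^\perp$. We call
the points $v$ which occur the \emph{centres}. Recall that a homology of
$\PP^r$ is a nontrivial projectivity which fixes a hyperplane pointwise
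(its axis) and a point outside that hyperplane (its centre).

Let $G$ be the group of $K$-automorphisms of $Y$ over $C$. Since $X\to C$
is Galois, there is a restriction homomorphism
$G\to\langle\sigma\rangle$.

\begin{lemma}\label{lem:outside}
No centre lies on $Y$.
\end{lemma}
\begin{proof}
If $v\in Y$, a general $E\in v^\perp$ meets $Y$ transversally at $v$ and
contains no other point above $\rho(v)$. The part of $f_*E$ above
$\rho(v)$ then has degree one. For a pullback from $C$, this degree is
divisible by $m$.
\end{proof}

Fix a centre $v$, and let $U\subset H^0(Y,\cL)$ be the space of linear
forms vanishing at $v$. Let $\psi_v:Y\to Y_v$ correspond to the subfield
of $K(Y)$ generated by $K(C)$ and the ratios of elements of $U$. Thus
$Y_v$ is the normalization of the image of $Y$ in $\PP^{r-1}\times C$
under projection from $v$ and $\rho$. The map $\psi_v$ is separable, and
for all but finitely many $P$,
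\begin{equation}\label{eq:fibre}
 \psi_v^{-1}\bigl(\psi_v(P)\bigr)=\rho^{-1}\bigl(\rho(P)\bigr)\cap
 \overline{vP}.
\end{equation}
By Lemma~\ref{lem:M}(3), this fibre contains a point above each
$\sigma^jf(P)$. Hence $b=\deg\psi_v$ is at least $m$. By
Lemma~\ref{lem:outside}, every hyperplane section through $v$ is the
pullback of a divisor on $Y_v$.

\begin{proposition}\label{prop:homology}
The map $\psi_v$ is cyclic, of degree dividing $d$, and its group
$T_v\subset G$ maps onto $\langle\sigma\rangle$. The nontrivial elements
of $T_v$ are homologies with centre $v$ and a common axis. This axis
meets $Y$ in $d$ distinct rational points, which lie above $S$ and are
totally ramified in $\psi_v$. Different centres have different axes.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:dual} to a basis in which $s_0,\ldots,s_{r-1}$ span
$U$, and put $z=z_r$. Then $z(P)=0$ if and only if the hyperplane $O_P$
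contains $v$. By Lemma~\ref{lem:M}(1), this implies $f(P)\in S$. In
particular $z\ne0$.

Let $P$ be a zero of $z$, so that $\ell P+\Phi(P)$ is a pullback from
$Y_v$. Suppose that $\Phi(P)\ne P$. Then $\psi_v$ is unramified at
$\Phi(P)$. Since $b>1$, the point $P$ lies in the same fibre, with
ramification index $\ell$. But $\rho$ is defined over $k$, and so has
equal ramification indices at $P$ and $\Phi(P)$. This contradiction
shows that $P$ is rational. Now $dP$ is a pullback, so $P$ is totally
ramified and $b\mid d$. Every hyperplane through $v$ and $P$ meets $Y$
at $P$ with multiplicity at least $b$. Hence $\overline{vP}$ is the
tangent line at $P$.

We next show that $z\notin U$. Fix a zero $P_0$ of $z$, and identify
$H^0(Y,\cL)$ with $L(dP_0)$ by dividing by a section with divisor
$dP_0$. This section belongs to $U$, so $U\subset K(Y_v)$. Let $u$ have
pole divisor $\ell P_0$. Since $b\nmid\ell$, we have
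$L(dP_0)=U\oplus Ku$. If $z\in U$, then expanding
\eqref{eq:hermitian-identity} in this decomposition gives
\[
 A_1u^\ell+cz^\ell u+A_0=0,\qquad A_0,A_1\in K(Y_v),\quad c\in K^\times.
\]
Differences of conjugates of $u$ over $K(Y_v)$ are therefore roots of
the nonzero polynomial $A_1Z^\ell+cz^\ell Z$. The ratio of two nonzero
roots lies in $\F_\ell$.

The extension of completions at $P_0$ is tame and totally ramified, and
hence cyclic of degree $b$. If $\theta$ generates its group, the residue
$\zeta$ of $\theta(u)/u$ is a primitive $b$-th root of unity, because
$\gcd(b,\ell)=1$. The element
\[
 \frac{\theta^2(u)-\theta(u)}{\theta(u)-u}\in\F_\ell
\]
also has residue $\zeta$. Thus $b$ divides both $\ell-1$ and $\ell+1$,
contrary to $b\ge3$.

So the hyperplane $z=0$ does not contain $v$. It contains none of the
tangent lines at the zeros of $z$, and these zeros are therefore simple.
We may now take $u=z$. Its divisor is supported on totally ramified
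points, so $u^b$ and the norm of $u$ to $K(Y_v)$ have the same divisor
on $Y$. Hence $u^b\in K(Y_v)$. Also $K(Y)=K(Y_v)(u)$, since $\cL$ is
very ample. Thus $\psi_v$ is a Kummer cover, whose group fixes $U$ and
multiplies $u$ by the $b$-th roots of unity. Its nontrivial elements are
homologies with centre $v$ and axis $z=0$. The group maps onto
$\langle\sigma\rangle$ by \eqref{eq:fibre} and Lemma~\ref{lem:M}(3).

Finally, the tangent line at a rational point $P$ lies in $O_P=dP$, and
so meets $Y$ only at $P$. Two points of $Y$ on the axis thus have
different tangent lines, and these meet at $v$. Hence the axis
determines $v$.
\end{proof}

\begin{lemma}\label{lem:galois}
The map $\rho$ is Galois over $K$. Every element of $G$ with nontrivial
image in $\langle\sigma\rangle$ belongs to $T_v$ for some centre $v$.
\end{lemma}
\begin{proof}
Let $P\in Y$ be general, and let $P'$ be one of the $n(m-1)$ points
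linked to it. The hyperplanes containing $\overline{PP'}$ form a linear
subspace of $M$, which must lie in some $v^\perp$. Thus
$v\in\overline{PP'}$. By \eqref{eq:fibre} and
Proposition~\ref{prop:homology}, $P'=g(P)$ for some $g\in T_v$. It
follows that $|G|>n(m-1)>mn/2$. As $|G|$ divides $mn$, the map $\rho$ is
Galois.

If $g\in G$ has nontrivial image, then $g(P)$ is linked to $P$. The
second assertion follows, because $G$ acts freely on a general fibre.
\end{proof}

\begin{proposition}\label{prop:two-centres}
If there is more than one centre, then $r=2$, $m=n=3$, and $f$ is
unramified.
\end{proposition}
\begin{proof}
Let $v_1\ne v_2$ be centres, and choose $g_i\in T_{v_i}$ with image
$\sigma$. Regard $v_1,v_2$ as vectors in $K^{r+1}$, and let $W$ be their
span. We represent each homology by the matrix which is the identity on
its axis. The centres are independent, and so are the equations of the
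axes. Hence, whenever $g_2^j\ne1$, the map $g_1g_2^j-1$ has rank two and
image $W$.

Take $j=1$, and also $j=2$ if $m\ge4$. Then $g_2^j\ne1$, and
$g_1g_2^j$ is a homology by Lemma~\ref{lem:galois}. Its matrix therefore
has an eigenspace of dimension $r$. The eigenvalue is not $1$, since the
fixed space has dimension $r-1$. This eigenspace is thus contained in
$W$. We conclude that $r=2$ and that $g_1g_2^j$ is scalar on $W$.

A nontrivial element of $T_{v_2}$ is not scalar on $W$. The conclusion
cannot therefore hold for both $j=1$ and $j=2$, and so $m=3$. For the
same reason there is only one choice of $g_2$. Thus every $T_v$ has
order three. Counting the elements of $G$ with image $\sigma$ now shows
that $n$ is the number of centres.

Since $g_1g_2$ is scalar on $W$, the vector $v_2$ is an eigenvector of
$g_1$, and hence lies on its axis. So each centre lies on the axis of
every other centre, but not on its own. The centres are therefore
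linearly independent, and $n\le3$. In suitable coordinates,
\[
 g_1=\diag(\zeta,1,1),\qquad g_2=\diag(1,\zeta,1),
\]
where $\zeta$ is a primitive cube root of unity. The homology $g_1g_2$
shows that the third coordinate point is also a centre. Hence $n=3$, and
the group of $f$ is generated by
$g_1g_2^{-1}=\diag(\zeta,\zeta^{-1},1)$. Its only fixed points in
$\PP^2$ are the three centres. By Lemma~\ref{lem:outside}, $f$ is
unramified.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\subsection{The maximal covers of \texorpdfstring{$X$}{X}}
\begin{proof}[Proof of Theorem~\ref{thm:covers}]
If there is more than one centre, Proposition~\ref{prop:two-centres}
gives (2); the genus follows from $3(2g(X)-2)=\ell^2-\ell-2$.

Suppose that there is only one centre $v$. The elements outside the
kernel of $G\to\langle\sigma\rangle$ generate $G$, so $G=T_v$ by
Lemma~\ref{lem:galois}. Thus $Y_v=C$ and $mn\mid d$. By
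Proposition~\ref{prop:homology}, the set $S'=f^{-1}(S)$ consists of $d$
totally ramified rational points, and is a hyperplane section. Let
$P_0\in S'$ lie above $Q_0$, and choose $u\in k(Y)$ with divisor
$S'-dP_0$. Comparing with \eqref{eq:decomposition} gives
\begin{equation}\label{eq:kummer}
 k(Y)=k(X)(u),\qquad u^n=ct,\qquad c\in k^\times.
\end{equation}
Hence $k(Y)=k(C)(u)$ and $u^{mn}=c^mt^m\in k(C)$. This is a Kummer
extension over $k$, with the stated ramification.

Finally, $L(dP_0)=U\oplus Ku$, where $U\subset K(C)$ and $u$ has pole
order $\ell$. Since $d$ is a non-gap at $P_0$, some element of $U$ has
pole order $d$. Thus $d/(mn)$ is a non-gap at $\pi(Q_0)$, and $Q_0\in S$
was arbitrary.
\end{proof}

\begin{corollary}\label{cor:tower}
Let $X$ and $\sigma$ be as in Theorem~\ref{thm:covers}, and suppose that
$m>3$ or $g(X)\ne(\ell^2-\ell+4)/6$. Scale the function $t$ of
\eqref{eq:decomposition} so that it takes the value $1$ at some point of
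$X(k)\setminus S$. Let $n_0$ be the largest divisor of $(\ell+1)/m$ such
that all values of $t$ on $X(k)\setminus S$ are $n_0$-th powers in $k$.
Up to isomorphism over $X$, the separable covers of $X$ by maximal
curves are exactly
\[
 u^n=t,\qquad n\mid n_0.
\]
The one with $n=n_0$ is the only maximal element among them.
\end{corollary}
\begin{proof}
Each such cover has the form \eqref{eq:kummer}, with $n\mid d/m$.
Conversely, let $Y$ be any curve of this form. We count as in
\cite[Lemma~5.1]{Skabelund}. Since $2g(Y)-2=n(2g(X)-2)+(n-1)d$, the
Hasse--Weil bound for $Y$ is
\[
 d^2+\ell\bigl(2g(Y)-2\bigr)=n\bigl(\#X(k)-d\bigr)+d.
\]
Thus $Y$ is maximal if and only if every point of $X(k)\setminus S$
splits completely, that is, if and only if $ct$ takes values in
$(k^\times)^n$ on this set. By the normalization of $t$, this means that
$c$ and all these values of $t$ are $n$-th powers. As $k^\times$ is
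cyclic, the condition on $t$ is equivalent to $n\mid n_0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Write $\cH$ as $x_0^d+x_1^d+x_2^d=0$. Let $n\ge3$ be an odd divisor of
$d$, let $\zeta$ be a primitive $n$-th root of unity, and let $X$ be the
quotient of $\cH$ by the group generated by $\diag(\zeta,\zeta^{-1},1)$,
which acts freely. If $n=3$, then $\diag(\zeta,1,1)$ induces an
automorphism of $X$ of order three. It fixes the $d$ images of the $3d$
rational points on the coordinate triangle. Thus case (2) of
Theorem~\ref{thm:covers} occurs whenever $3\mid\ell+1$.

If $\ell$ is odd, the exchange of $x_0$ and $x_1$ induces an involution
of $X$ which fixes $d$ rational points. The corresponding cover
$\cH\to C$ is dihedral of degree $2n$. Hence the hypothesis $m\ge3$
cannot be omitted.
\end{remark}

\subsection{The Skabelund curves}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ generate the group of $\widetilde C\to C$. It has order
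$m\ge5$ and fixes the $\ell+1$ points above $C(\F_q)$. Let
$Y\to\widetilde C$ be separable of degree $n$. By
Theorem~\ref{thm:covers}, $(\ell+1)/(mn)$ is a non-gap at an
$\F_q$-rational point of $C$. Lewittes' bound \cite{Lewittes} says that
$\#C(\F_q)\le qa+1$ for every positive non-gap $a$ at such a point.
Therefore
\[
 \ell\le\frac{q(\ell+1)}{mn},\qquad\text{so}\qquad
 mn\le q+\frac q\ell<q+1.
\]
In the three rows of \eqref{eq:table}, the integer $2m-q$ equals
\[
 (q_0-1)^2+1,\qquad 2(q_0-1)^2,\qquad 3q_0(q_0-2)+2,
\]
respectively. It is positive in each case. Hence $2m\ge q+1$, and $n=1$.

An arbitrary cover factors as a relative Frobenius morphism
$Y\to Y^{(p^j)}$ followed by a separable cover. The curve $Y^{(p^j)}$ is
a conjugate of $Y$ under $\Gal(k/\F_p)$, so it is maximal, and therefore
isomorphic to $\widetilde C$. Since $\widetilde C$ is defined over
$\F_p$, the curve $Y$ is also isomorphic to $\widetilde C$.
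\end{proof}

The same results determine the covers of the intermediate curves. For
the GK curve, compare \cite[Theorem~D]{MW2}, where the covering curve is
assumed to have large genus or many automorphisms.

\begin{corollary}\label{cor:intermediate}
Let $C$ be as in \eqref{eq:table}, and for $j\mid m$ let $C_j\to C$ be
given by $t^j=x^q-x$. If $j>1$, the separable covers of $C_j$ by maximal
curves over $\F_{\ell^2}$ are, up to isomorphism over $C_j$, exactly the
natural maps $C_i\to C_j$ with $j\mid i\mid m$.
\end{corollary}
\begin{proof}
The curve $C_j$ is maximal, being a quotient of $\widetilde C$, and
$j\ge3$ because $m$ is odd. If $j=3$ and $g(C_j)=(\ell^2-\ell+4)/6$,
then \eqref{eq:genus-X} gives $g(C)=(\ell-2)(\ell-5)/18$, which exceeds
$\ell$ since $\ell\ge27$. But the genus of $C$ is
$\frac12q_0(q_0-1)$, $q_0(q-1)$ or $\frac32q_0(q-1)(q+q_0+1)$, and is
less than $\ell$ in each case. Thus Corollary~\ref{cor:tower} applies to
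$C_j$. By Theorem~\ref{thm:main}, the maximal element in that corollary
is $\widetilde C$. The other covers are the intermediate curves of
$\widetilde C\to C_j$.
\end{proof}

\end{document}
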